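\documentclass[oneside]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{example}[dfn]{Example}
\newtheorem{rem}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newcommand\C{\mathbb{C}}\newcommand\Z{\mathbb{Z}}\newcommand\PP{\mathbb{P}}
\newcommand\si{\sigma}\newcommand\ep{\varepsilon}\newcommand\vf{\varphi}
\newcommand\OO{\mathcal{O}}\newcommand\KK{\mathcal{K}}
\newcommand\ket[1]{|#1\rangle}
\newcommand\In{\mathrm{In}}\newcommand\Out{\mathrm{Out}}
\begin{document}
\title{On the Integrability of Twisted Generalized Weyl Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Futorny and Hartwig asked whether the consistency relations for twisted generalized Weyl algebras are related to the quantum Yang-Baxter equation, and whether they are the integrability condition of a physical model. We answer both questions. The relations are equivalent to unitarity and the dynamical Yang-Baxter equation for an explicit $R$-matrix. Together with a continuity equation, they are equivalent to Poincar\'e invariance of a system of quantum particles hopping on a lattice.

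Our main theorem classifies such systems of at least three particles, under two nondegeneracy hypotheses, when the two- and three-particle subsystems are Poincar\'e invariant. We assume no translation invariance, no permutation symmetry and no analytic dependence on the positions. Every such system is an elliptic, trigonometric or rational Ruijsenaars system with at most three species of particles, or a dual Toda system.
\end{abstract}

\tableofcontents

\section{Introduction}

A twisted generalized Weyl (TGW) datum consists of an algebra $R$, commuting automorphisms $\si_1,\ldots,\si_n$ and central elements $t_1,\ldots,t_n$. Together with invertible scalars $\mu_{ij}$ it defines a TGW algebra in the sense of Mazorchuk and Turowska \cite{MT}. By \cite[Theorem A]{FH}, if the $t_i$ are regular then $R$ embeds in this algebra exactly when
\begin{align}
\label{eq:bin}\si_i\si_j(t_it_j)&=\mu_{ij}\mu_{ji}\si_i(t_i)\si_j(t_j),\\
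\label{eq:ter}t_j\si_i\si_k(t_j)&=\si_i(t_j)\si_k(t_j)
\end{align}
for all distinct indices $i,j,k$. Futorny and Hartwig asked for a direct link between these relations and the quantum Yang-Baxter equation, and for a physical model whose integrability they express. The solutions over polynomial rings with shift automorphisms have since been described by six-vertex configurations \cite{HR}, but as far as we know both questions have remained open.

The first has a short answer, given in Theorem \ref{thm:YB}. The second leads to relativistic quantum mechanics. Let $I$ be a finite set of particles, and consider the vector space with basis $\ket{x}$, $x\in\Z^I$. For nowhere vanishing functions $A_i,B_i$ on $\Z^I$ put
\[X_i\ket{x}=A_i(x)\ket{x+e_i},\quad Y_i\ket{x+e_i}=B_i(x)\ket{x},\quad H_+=\sum_iX_i,\quad H_-=\sum_iY_i.\]
The operator $N\ket{x}=(\sum_i x_i)\ket{x}$ satisfies $[N,H_\pm]=\pm H_\pm$. So $N,H_+,H_-$ represent the Poincar\'e algebra of two-dimensional space-time exactly when $[H_+,H_-]=0$. We then call $(H_+,H_-)$ a \emph{Poincar\'e pair}.

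Put $t_i=A_iB_i$ and $\si_i(r)(x)=r(x-e_i)$. We will see that Poincar\'e pairs, up to conjugation, correspond to solutions of \eqref{eq:bin} and \eqref{eq:ter}, with $\mu_{ij}=1$, which satisfy the continuity equation
\begin{equation}\label{eq:cont}
\sum_i\big(t_i-\si_i(t_i)\big)=0.
\end{equation}
Relation \eqref{eq:ter} says that the particles interact in pairs: $t_i=\prod_{j\ne i}\vf_{ij}(x_i,x_j)$. A family $\vf$ of functions $\vf_{ij}:\Z^2\to\C^\times$ $(i\ne j)$ will be called a \emph{system}. Each subset $J\subseteq I$ defines a subsystem, with
\[t_i^J(x)=\prod_{j\in J\setminus\{i\}}\vf_{ij}(x_i,x_j),\qquad i\in J.\]

Let $\OO_i$ be the unital $\C$-algebra of functions on $\Z$ generated by all translates of the functions $l\mapsto\vf_{ij}(l,m)$ and $l\mapsto\vf_{ji}(m,l)$, where $j\ne i$ and $m\in\Z$. We call $\vf$ \emph{tame} if, for each $i$, every nonzero element of $\OO_i$ has only finitely many zeros. The \emph{rank} of $\vf_{ij}$ is its rank as a $\Z\times\Z$ matrix. Our main result is the following.

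\begin{thmA}
Let $\vf$ be a tame system of at least three particles in which every $\vf_{ij}$ has rank at least three. Then the following statements are equivalent:
\begin{enumerate}[{\rm (a)}]
\item $t^J$ comes from a Poincar\'e pair for every $J\subseteq I$ with two or three elements,
\item $t^J$ comes from a Poincar\'e pair for every $J\subseteq I$,
\item $\vf$ has one of the following two forms.
\begin{enumerate}[{\rm (I)}]
\item There are a discrete subgroup $\Lambda\subset\C$ with Weierstrass sigma function $[u]$, a constant $\lambda\ne0$, numbers $\ep_1,\ep_2,\ep_3\in\C\setminus\Lambda$ with sum zero, and for each $i$ a point $z_i\in\C$ and a species $a(i)\in\{1,2,3\}$ with $\ep_{a(i)}$ of infinite order modulo $\Lambda$, such that
\[\vf_{ij}(l,m)=\lambda\,\frac{[\ep_a]}{[\ep_b][\ep_c]}\,\frac{[u-\ep_b][u-\ep_c]}{[u][u+\ep_a]}.\]
Here $u=z_i-z_j+l\ep_{a(i)}-m\ep_{a(j)}$, $a=a(j)$ and $\{a,b,c\}=\{1,2,3\}$.
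\item There are a nonzero polynomial $Q$ of degree at most two, a map $s(z)=z+1$ or $s(z)=qz$ of infinite order, and points $z_i\in\C$, such that with $w_i(l)=s^l(z_i)$,
\[\vf_{ij}(l,m)=\frac{Q(w_i(l))}{w_i(l)-w_j(m)}-\frac{Q(w_i(l))}{w_i(l)-w_j(m-1)}.\]
\end{enumerate}
\end{enumerate}
Moreover, whenever the values in {\rm (I)} or {\rm (II)} are all finite and nonzero, they form a tame system in which every $\vf_{ij}$ has infinite rank.
\end{thmA}

The substance of the theorem is the implication (a)$\Rightarrow$(c). The unknowns are arbitrary arrays of numbers. The elliptic curve, the translation invariance and the bound of three on the number of species all come from the equations.

With one species, (I) is the quantum system of Ruijsenaars \cite{Ru}, restricted to a lattice. With two it is the deformed system studied in \cite{SV,HLNR}. Rational and trigonometric systems with three species occur in \cite{GR,Ze}. The operators in (II) are those of \cite{GKLO} for $\mathfrak{sl}_2$. That such formulas give commuting operators is proved by a classical residue argument.

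The closest uniqueness results known to us concern classical mechanics. Ruijsenaars and Schneider \cite{RS} derived their model from Poincar\'e invariance, starting from identical particles with a translation invariant pair interaction. Byatt-Smith and Braden \cite{BB} solved the resulting functional equation in a class of meromorphic functions, for each fixed number of particles. Our equation \eqref{eq:AYB} is a discrete form, without translation invariance, of the three-body equation solved by Buchstaber and Perelomov \cite{BP}.

The rank hypothesis excludes free pairs and Toda couplings, which have rank one and two. Tameness cannot be dropped, by Example \ref{ex:stag}. We do not settle the following questions.
\begin{enumerate}[{\rm (a)}]
\item What are the Poincar\'e pairs if nothing is assumed about subsystems? In the classical case further solutions then appear \cite{BB}.
\item Is the system of Example \ref{ex:stag} completely integrable?
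\end{enumerate}

The paper is organized as follows. Section \ref{sec:YB} treats the Yang-Baxter equation and Section \ref{sec:P} treats Poincar\'e pairs. In Section \ref{sec:curve} we obtain a curve from the continuity equation, and in Section \ref{sec:bin} we solve \eqref{eq:bin} on that curve. Theorem A is proved in Section \ref{sec:proof}. In Section \ref{sec:int} we construct commuting integrals for the systems (I).

\subsection*{Notation and conventions}
``Almost all'' means all but finitely many. We put $\nabla_i=1-\si_i$. The function $[u]$ is odd and has simple zeros exactly on $\Lambda$. It equals $u$ if $\Lambda=0$, and is a sine times a Gaussian factor if $\Lambda$ has rank one. Zeros and poles are counted with multiplicity.

\section{Consistency and the Yang-Baxter equation}\label{sec:YB}

The \emph{TGW construction} is generated over $R$ by $X_i,Y_i$, with the relations
\[X_ir=\si_i(r)X_i,\quad Y_ir=\si_i^{-1}(r)Y_i,\quad Y_iX_i=t_i,\quad X_iY_i=\si_i(t_i),\quad X_iY_j=\mu_{ij}Y_jX_i\ \ (i\ne j).\]
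We use \cite[Theorem A]{FH} in the following form: if the $t_i$ are regular, then $R$ embeds in the TGW construction if and only if \eqref{eq:bin} and \eqref{eq:ter} hold.

Assume that the $t_i$ are regular, and let $R'$ be obtained from $R$ by inverting all their translates. Put $\si_{-i}=\si_i^{-1}$. For $a,b\in\{\pm1,\ldots,\pm n\}$ define central units $\rho_{a,b}\in R'$ by $\rho_{a,a}=1$ and, for positive $i\ne j$,
\begin{gather*}
\rho_{i,j}=\frac{\si_i\si_j(t_j)}{\mu_{ij}\si_j(t_j)},\qquad
\rho_{-i,-j}=\frac{\mu_{ji}\si_i^{-1}(t_j)}{t_j},\\
\rho_{i,-j}=\rho_{-j,i}^{-1}=\mu_{ij},\qquad
\rho_{i,-i}=\rho_{-i,i}^{-1}=\frac{\si_i(t_i)}{t_i}.
\end{gather*}
Let $\mathcal R=\sum_{a,b}\rho_{a,b}E_{aa}\otimes E_{bb}$. A superscript $(k)$ means that $\si_a$ is applied to the entries whenever the $k$th tensor factor is the $a$th basis vector.

\begin{thm}\label{thm:YB}
Relations \eqref{eq:bin} and \eqref{eq:ter} hold if and only if $\mathcal R_{12}\mathcal R_{21}=1$ and $\mathcal R$ satisfies the quantum dynamical Yang-Baxter equation
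\[\mathcal R_{12}\,\mathcal R_{13}^{(2)}\,\mathcal R_{23}=\mathcal R_{23}^{(1)}\,\mathcal R_{13}\,\mathcal R_{12}^{(3)}.\]
\end{thm}
\begin{proof}
In components the two conditions are $\rho_{a,b}\rho_{b,a}=1$ and
\begin{equation}\label{eq:comp}
\rho_{a,b}\,\si_b(\rho_{a,c})\,\rho_{b,c}=\si_a(\rho_{b,c})\,\rho_{a,c}\,\si_c(\rho_{a,b}).
\end{equation}
The first, for $(a,b)=(i,j)$, is \eqref{eq:bin}. The second, for $(a,b,c)=(i,j,-k)$ with $i,j,k$ distinct, says that $\si_k$ fixes $\rho_{i,j}$. This is \eqref{eq:ter}.

Conversely, if \eqref{eq:bin} and \eqref{eq:ter} hold, then $R'$ embeds in the TGW construction over $R'$. There $Z_i=X_i$ and $Z_{-i}=Y_i=t_iX_i^{-1}$ are invertible, and the defining relations give $Z_aZ_b=\rho_{a,b}Z_bZ_a$. Unitarity follows. Reversing $Z_aZ_bZ_c$ in the two possible ways gives \eqref{eq:comp}.
\end{proof}

In the language of \cite{EV}, the $\rho_{a,b}$ form a closed multiplicative $2$-form.

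\section{Poincar\'e pairs}\label{sec:P}

From now on $\mu_{ij}=1$, and $R$ is the algebra of all complex functions on $\Z^I$, where $|I|\ge2$.

\begin{thm}\label{thm:P}
\begin{enumerate}[{\rm (a)}]
\item The nowhere vanishing solutions of \eqref{eq:bin} and \eqref{eq:ter} are the families $t_i=\prod_{j\ne i}\vf_{ij}(x_i,x_j)$ with
\begin{equation}\label{eq:B}
\vf_{ij}(l,m)\,\vf_{ji}(m,l)=\vf_{ij}(l,m+1)\,\vf_{ji}(m,l+1).
\end{equation}
\item The assignment $t_i=A_iB_i$ is a bijection from Poincar\'e pairs, up to conjugation by $R^\times$, to nowhere vanishing solutions of \eqref{eq:bin}, \eqref{eq:ter} and \eqref{eq:cont}.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Relation \eqref{eq:ter} says that the mixed multiplicative second differences of $t_j$ in the variables other than $x_j$ are trivial. So for fixed $x_j$ it is a product of functions of one variable. For such products \eqref{eq:bin} becomes \eqref{eq:B}.

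(b) Separate $[H_+,H_-]$ according to the shifts $e_i-e_j$. It vanishes if and only if \eqref{eq:cont} holds and $X_iY_j=Y_jX_i$ for $i\ne j$. The latter condition is
\begin{equation}\label{eq:AB}
A_i(x)B_j(x)=A_i(x+e_j)B_j(x+e_i).
\end{equation}
In that case the TGW construction acts and $R$ acts faithfully, so \eqref{eq:bin} and \eqref{eq:ter} hold.

Conversely, given a solution, order $I$ and put
\begin{equation}\label{eq:gauge}
A_i=\prod_{j<i}\vf_{ij}(x_i,x_j),\qquad B_i=\prod_{j>i}\vf_{ij}(x_i,x_j).
\end{equation}
Then \eqref{eq:AB} follows from \eqref{eq:B}. If $A'_i,B'_i$ is another pair with the same $t_i$, then \eqref{eq:AB} shows that $c_i=A_i'/A_i$ satisfies $c_i(x)c_j(x+e_i)=c_j(x)c_i(x+e_j)$. Hence $c_i(x)=h(x+e_i)/h(x)$ for some $h\in R^\times$, and $h$ conjugates one pair to the other.
\end{proof}

\begin{rem}
For two particles, \eqref{eq:bin} and \eqref{eq:cont} are the rhombus rules of Rutishauser's quotient-difference algorithm, that is, the discrete Toda equation. Its solutions depend on arbitrary sequences. Rigidity begins with three particles.
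\end{rem}

\section{Construction of the curve}\label{sec:curve}

In Sections \ref{sec:curve} and \ref{sec:bin}, $\vf$ satisfies the hypotheses of Theorem A and statement (a).

By tameness $\OO_i$ is a domain. Its field of fractions $\KK_i$ consists of sequences, taken up to finitely many terms, and a nonconstant element takes each value only finitely often. The shift $(\theta h)(m)=h(m+1)$ acts on $\KK_i$. Since a periodic sequence takes some value infinitely often,
\begin{equation}\label{eq:const}
\text{the fixed field of $\theta^d$ is $\C$, for every $d\ge1$.}
\end{equation}

Let $E_i$ be a copy of $\Z$. We regard $l\in E_i$ as the \emph{link} joining the sites $l$ and $l+1$ of particle $i$. The continuity equation for $\{i,j\}$ says that a certain lattice $1$-form is closed. So there is a function $G$ on $E_i\times E_j$ and on $E_j\times E_i$ with
\[G(p,q)=-G(q,p),\qquad \vf_{ij}(l,m)=G(l,m)-G(l,m-1),\]
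and likewise for $\vf_{ji}$. The continuity equation for $\{i,j,k\}$ then becomes
\begin{equation}\label{eq:AYB}
\nabla_i\nabla_j\nabla_k\big(G(p,q)G(p,r)+G(q,p)G(q,r)+G(r,p)G(r,q)\big)=0,
\end{equation}
where $p\in E_i$, $q\in E_j$, $r\in E_k$.

We consider pairs $(C,\omega)$, where $C$ is a smooth projective irreducible curve and $\omega$ is a nonzero rational differential without zeros. Thus either $C$ has genus one, or $C=\PP^1$ and the polar divisor of $\omega$ has degree two. Let $\Gamma\subseteq C$ be the complement of the poles. After a choice of origin it is a group $\C/\Lambda$, written additively, and $\omega$ is invariant.

\begin{dfn}
Let $p\neq q$ be points of $\Gamma$. A rational function $f$ on $C$ is \emph{elementary from $p$ to $q$} if its only poles are simple poles at $p$ and $q$, and $f\omega$ has residues $-1$ at $p$ and $1$ at $q$.
\end{dfn}

Such an $f$ exists and is unique up to an additive constant. If $C=\PP^1$, the residue theorem shows that $f$ takes equal values at the two poles of $\omega$, or is ramified at the double pole. Consequently, in all cases, the zeros of $f$ either form the polar divisor of $\omega$ or are two points $a,b\in\Gamma$ with
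\begin{equation}\label{eq:Abel}
a+b=p+q.
\end{equation}

\begin{lem}\label{lem:pair}
Let $i\ne j$. There are a pair $(C,\omega)$, sequences $w_i,w_j$ in $\Gamma\cup\{\ast\}$, and rational functions $f_{j,m},f_{i,l}$ on $C$ $(l,m\in\Z)$ with the following properties, which also hold with $i$ and $j$ exchanged. The symbol $\ast$ can occur only if $\omega$ has poles.
\begin{enumerate}[{\rm (a)}]
\item Almost all $w_i(l)$ lie in $\Gamma$, and they define a nonconstant point $w_i\in C(\KK_i)$.
\item The poles of $f_{j,m}$ in $\Gamma$ are among $w_j(m-1),w_j(m)$. If both of these lie in $\Gamma$, then $f_{j,m}$ is elementary from the first to the second, or is constant if they coincide.
\item If $w_i(l)\in\Gamma$, then $\vf_{ij}(l,m)=f_{j,m}(w_i(l))$ for all $m$. If $w_i(l)=\ast$, then for almost all $m$ the number $\vf_{ij}(l,m)$ is the value of $f_{j,m}$ at the poles of $\omega$.
\end{enumerate}
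\end{lem}
\begin{proof}
We proceed in steps. Choose a third particle $k$ and a link $r_0\in E_k$.
\begin{enumerate}[{\rm (1)}]
\item \emph{A bilinear form of \eqref{eq:AYB}.} For $r\in E_k$ define $\xi^r=G(r,\cdot)-G(r_0,\cdot)$ on $E_i\sqcup E_j$, and put
\[A(p,q)=G(p,q)+G(q,r_0)+G(r_0,p).\]
Subtract the expression in parentheses in \eqref{eq:AYB} at $r_0$ from the same expression at $r$. The result is a function of $p$ plus a function of $q$. Writing $\xi=\xi^r$, this says that
\begin{equation}\label{eq:star}
A(p,q)(\xi_p-\xi_q)=\xi_p\xi_q+\eta_p+\eta_q\qquad(p\in E_i,\ q\in E_j)
\end{equation}
for some function $\eta$ on $E_i\sqcup E_j$. Subscripts denote evaluation.

\item \emph{Choice of two links.} On $E_i$ we have $\vf_{ik}(\cdot,m)=\xi^{m-1}-\xi^m$. So the $\xi^r$ lie in $\OO_i$ and span a space of dimension at least three. For $p,p'\in E_i$ the function $r\mapsto\xi^r_p-\xi^r_{p'}$ lies in $\OO_k$. By tameness, $\xi^{r_1}$ is therefore nonconstant on $E_i$ for almost all $r_1$. For such $r_1$, some $3\times3$ determinant of values of $1,\xi^{r_1},\xi^r$ is a nonzero element of $\OO_k$, as a function of $r$. The same applies to $E_j$.

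Thus for almost all $r_1$ there is $r_2$ such that $1$, $\xi=\xi^{r_1}$ and $\xi'=\xi^{r_2}$ are linearly independent both on $E_i$ and on $E_j$. Let $\eta,\eta'$ be the corresponding functions in \eqref{eq:star}.

\item \emph{A plane cubic.} Consider the column vectors
\[u=(1,\ \xi,\ \xi')^T,\qquad v=(\eta\xi'-\eta'\xi,\ \ \xi\xi'+\eta',\ \ -\xi\xi'-\eta)^T.\]
Eliminating $A$ from the two equations \eqref{eq:star} gives $u_q\cdot v_p=u_p\cdot v_q$. The vectors $u_p$ span $\C^3$, and so do the $u_q$. Hence there is a constant matrix $M$ with $v=Mu$ on $E_i$ and $v=M^Tu$ on $E_j$. Let $S$ be the symmetric part of $M$. Since $u\cdot v=\xi\xi'(\xi-\xi')$, the map $(\xi,\xi')$ sends $E_i\sqcup E_j$ into the plane cubic
\[P:=\xi\xi'(\xi-\xi')-u^TSu=0.\]
Put $\hat\eta=-\xi\xi'-(Su)_3$ and $\hat\eta'=-\xi\xi'+(Su)_2$. The antisymmetric part of $M$ contributes only a constant to $A$. More precisely, $\hat A=A+(M-S)_{32}$ satisfies
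\begin{equation}\label{eq:kernel}
\hat A(p,q)(\xi_p-\xi_q)=\xi_p\xi_q+\hat\eta_p+\hat\eta_q,\qquad
\hat A(p,q)(\xi'_p-\xi'_q)=\xi'_p\xi'_q+\hat\eta'_p+\hat\eta'_q.
\end{equation}
Note that $\partial P/\partial\xi'=\xi^2+2\hat\eta$ and $\partial P/\partial\xi=-(\xi'^2+2\hat\eta')$.

\item \emph{The pair $(C,\omega)$.} The cubic has three distinct points at infinity, so it is reduced and is smooth at those points. As $\OO_i$ is a domain, the image of $E_i$ is dense in one component. By step (2) this component is not a line. The same holds for $E_j$, and a cubic has at most one such component. Let $C_0$ be its affine part, and $C$ its smooth projective model. Put
\[\omega=\frac{d\xi}{\xi^2+2\hat\eta}=\frac{d\xi'}{\xi'^2+2\hat\eta'}.\]
This generates the dualizing sheaf of the cubic. So it has no zeros on $C$, and its poles lie exactly over the singular points of the cubic. Let $w_i(l)$ and $w_j(m)$ be the images of the links, writing $\ast$ for a singular point. Then (a) holds.

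\item \emph{The functions.} Solving either equation in \eqref{eq:kernel} for $\hat A$ gives an antisymmetric rational function $\alpha$ on $C\times C$. The two choices agree, since the image of $E_i\times E_j$ is dense. We have $\hat A(p,q)=\alpha(p,q)$ unless $p$ and $q$ have the same image. In that event \eqref{eq:kernel} makes both partial derivatives of $P$ vanish, so the image is a singular point.

Fix $q\in C_0$. Using both formulas, we see that $\alpha(\cdot,q)$ is regular on $C_0\setminus\{q\}$. If $q$ is a smooth point of the cubic, then $\alpha(\cdot,q)\,\omega$ has a simple pole at $q$ with residue $1$. At the two points at infinity where one of $\xi,\xi'$ stays finite, $\alpha(\cdot,q)$ is regular. At the third it equals $-\xi'$ plus a regular function, so its polar part does not depend on $q$. (Points at infinity not on $C$ are ignored.)

Finally, $\vf_{ij}(l,m)$ equals $\hat A(l,m)-\hat A(l,m-1)$ plus a number depending only on $m$. Define $f_{j,m}$ to be $\alpha(\cdot,m)-\alpha(\cdot,m-1)$ plus that number, and define $f_{i,l}$ symmetrically. Then (b) and (c) hold.\qedhere
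\end{enumerate}
\end{proof}

\begin{lem}\label{lem:glue}
The pairs $(C,\omega)$ of Lemma \ref{lem:pair} can all be identified in such a way that the point $w_j\in C(\KK_j)$, and the function $f_{j,m}$ for almost all $m$, do not depend on $i$.
\end{lem}
\begin{proof}
Let $F_i^j\subseteq\KK_i$ be the image of $\C(C)$ under $w_i$. By \eqref{eq:const}, for almost all $m$ the points $w_j(m-1),w_j(m),w_j(m+1)$ are distinct. Then $f_{j,m}$ and $f_{j,m+1}$ have degree two and share exactly one pole, so they generate $\C(C)$. Thus $F_i^j$ is generated by the functions $\vf_{ij}(\cdot,m)$, and is independent of the choices made. It is also generated by $\xi$ and $\xi'$, which lie in $F_i^k$. By symmetry $F_i^j=F_i^k$. Let $C_i$ be the curve with this function field.

Lemma \ref{lem:pair} gives an isomorphism $\iota_{ij}:C_j\to C_i$ and a differential $\omega_{ij}$. These are also independent of choices. Indeed, for almost all $m$, $\iota_{ij}(w_j(m))$ is the common pole of $\vf_{ij}(\cdot,m)$ and $\vf_{ij}(\cdot,m+1)$, and the residue there determines the value of $\omega_{ij}$.

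In step (2), $r_1$ may be almost any link of $k$. So for almost all $r$, the functions $\xi^r$ on $C_i$ and on $C_j$ correspond under $\iota_{ij}$. Hence so do $\vf_{ik}(\cdot,m)$ and $\vf_{jk}(\cdot,m)$, for almost all $m$. Comparing their poles gives $\iota_{ij}\iota_{jk}=\iota_{ik}$, and comparing residues gives $\omega_{ik}=\omega_{jk}$.
\end{proof}

\section{The binary relation on the curve}\label{sec:bin}

Fix a particle $j$. Write
\[\KK=\KK_j,\qquad w=w_j,\qquad x=\theta^{-1}w,\qquad y=\theta w,\qquad F=\C(w)\subseteq\KK.\]
There is a function $f$ on $C$, defined over $\KK$ and elementary from $w$ to $y$, which specializes to $f_{j,m+1}$ for almost all $m$. Its additive constant is fixed by requiring its value at one point $w_i(l)\in\Gamma$ to be the sequence $m\mapsto\vf_{ij}(l,m+1)$. The function $f_-=\theta^{-1}f$ is elementary from $x$ to $w$.

\begin{lem}\label{lem:g}
There is a rational function $g$ on $C\times C$, the same for all $j$, such that
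\[f/f_-=g(\cdot,w),\qquad g(z,z')\,g(z',z)=1.\]
\end{lem}
\begin{proof}
Let $g_j=f/f_-$ and $i\neq j$. By \eqref{eq:B}, for almost all $l$,
\[g_j(w_i(l))=f_{i,l}(w)/f_{i,l+1}(w)\in F.\]
A rational function on $C$ over $\KK$ which has values in $F$ at infinitely many complex points is defined over $F$, because a numerator and a denominator can be found by solving linear equations over $F$. So $g_j$ is a rational function on $C\times C$. The displayed identity now gives $g_j(z,z')g_i(z',z)=1$ for $i\ne j$. As there are at least three particles, all the $g_j$ coincide.
\end{proof}

\begin{thm}\label{thm:chain}
We have $y=s(w)$ for an automorphism $s$ of $C$ of infinite order, and one of the following holds.
\begin{enumerate}[{\rm (I)}]
\item There are nonzero $\ep,\ep',\ep''\in\Gamma$ with sum zero such that $s(w)=w+\ep$ and the zeros of $f$ are $w-\ep'$ and $w-\ep''$.
\item $C=\PP^1$, and the zeros of $f$ form the polar divisor of $\omega$.
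\end{enumerate}
\end{thm}
\begin{proof}
We proceed in steps. Let $\In$ and $\Out$ be the divisors of zeros and of poles of $g(\cdot,w)$. They are defined over $F$, and $x\in\In$, $y\in\Out$. The word \emph{rational} will mean rational over $F$, and conjugates are taken over $F$.
\begin{enumerate}[{\rm (1)}]
\item \emph{Preliminaries.} A constant point has the same order in $f$ and $f_-$, so it lies in neither $\In$ nor $\Out$. By Lemma \ref{lem:g}, the zero divisor $Z$ of $g$ on $C\times C$ therefore has no horizontal or vertical components, and the polar divisor is its transpose $Z^T$. The components of $Z$ and $Z^T$ correspond to the Galois orbits in $\In$ and $\Out$. Since $\theta(x,w)=(w,y)$, transposition takes the component containing $(x,w)$ to the one containing $(y,w)$.

If $x$ and $y$ are rational, then $\theta F=F$. In that case $y=s(w)$ and $x=s^{-1}(w)$ for an automorphism $s$, which has infinite order by \eqref{eq:const}.

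If the zeros of $f$ form the polar divisor of $\omega$, then $\In=\{x\}$ and $\Out=\{y\}$, and (II) holds. From now on assume that $f$ has zeros $a,b\in\Gamma$ and $f_-$ has zeros $a',b'\in\Gamma$. By \eqref{eq:Abel},
\[a+b=w+y,\qquad a'+b'=x+w.\]
Since $x\neq y$, the functions $f$ and $f_-$ have at most one zero in common.

\item \emph{It is impossible that $F(x)=F(y)$ has degree two over $F$ and the conjugate of $x$ is $y+\ep$, with $\ep\in\Gamma$ a nonzero constant.}

Suppose otherwise. The field $L=\C(x,w)=\C(w,y)$ is stable under $\theta$. Let $\iota$ be its involution over $F$, and put $\rho=\theta^{-1}\iota$. Then $\rho(w)=x$ and $\rho(x)=w+\ep$. So $\rho^2$ translates both $w$ and $x$ by $\ep$. If $\ep$ has infinite order, then $w-x$ is fixed by an automorphism of $L$ of infinite order. It is therefore constant, and $x$ is rational, a contradiction.

So $\rho$ has finite order and $\rho^2\ne1$. Also $\rho^2$ preserves $F$, so it commutes with $\iota$. On the other hand $\theta=\iota\rho^{-1}$ has infinite order, so $L$ has genus at most one.

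In genus zero, $\iota$ permutes the two fixed points of $\rho^2$, which are those of $\rho$. Then $\iota$ normalizes $\langle\rho\rangle$, and $\theta$ has finite order. In genus one, $\theta$ is a translation, so $\rho$ and $\iota$ act on the holomorphic differential by the same sign. The sign $-1$ gives $\rho^2=1$. The sign $+1$ makes $\rho$, $\iota$ and hence $\theta$ translations of finite order. Each case is a contradiction.

\item \emph{If $f$ and $f_-$ have a common zero $a=a'$, then {\rm (I)} holds.}

Here $a,b,b'$ are defined over $\KK$. We have $\In=\{x,b\}$, $\Out=\{y,b'\}$ and $\theta\{a,b'\}=\{a,b\}$. The sum $\tau=x+b$ is rational.

Suppose first that $\theta a=a$. Then $a$ is constant, and we take it as the origin. So $b=w+y$, $b'=w+x$ and $y=\tau-w-x$. If $x$ is not rational, its conjugate is $b$, and the conjugate of $y$ is $b'=\tau-w-b=x-w$. This gives $2w=0$, which is false. So $x,y,b,b'$ are rational. By transposition, $b=\beta(w)$ and $b'=\beta^{-1}(w)$ for an automorphism $\beta$ of $C$. From $\theta b'=b$ we get $s=\beta^2$, so $\beta(w)=w+\beta^2(w)$. Substituting $\beta(w)$ for $w$ and adding gives $\beta^3(w)=-w$. Then $s$ has finite order, a contradiction.

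Hence $\theta a=b$. Then $\gamma=a-w$ satisfies $\theta\gamma=-\gamma$, so it is a constant of order two. We get $b=y+\gamma$, $b'=x+\gamma$ and $\tau=x+y+\gamma$. By step (2), $x$ and $y$ are rational. Transposition shows that the maps $s+\gamma$ and $s^{-1}+\gamma$ are mutually inverse, so $s$ commutes with translation by $\gamma$.

In genus one, every automorphism of infinite order is a translation. Otherwise $\Gamma\simeq\C^\times$, since $\Gamma$ has torsion, and $s$ commutes with $z\mapsto-z$. Having infinite order, it fixes $0$ and $\infty$, and again is a translation. The zeros of $f$ are $w+\gamma$ and $y+\gamma$, so (I) holds.

\item \emph{If there is no common zero, then $x$ and $y$ are rational.}

Now $\In=\{x,a,b\}$ and $\Out=\{y,a',b'\}$, and both have the rational sum $\tau=x+w+y$. So $F(x)=F(y)$, and $t\mapsto\tau-w-t$ maps the conjugates of $x$ onto those of $y$.

If $x$ has three conjugates, summing over them gives $\tau=3\tau-3w-\tau$, that is, $y-w=w-x$. Then $y-w$ is fixed by $\theta$, so it is constant, and $x$ is rational after all.

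Suppose that $x$ has two conjugates $x,\tilde x$. The remaining points $x_3\in\In$ and $y_3\in\Out$ are rational, and $x_3+y_3=2\tau-2(\tau-w)=2w$. By transposition, $y_3=\psi(w)$ and $x_3=\psi^{-1}(w)$ for an automorphism $\psi$. So $\ep=\psi(w)-w$ is invariant under $\psi$. If $\psi$ has infinite order, this makes $\ep$ constant. If $\psi$ has order $d$, then $d\ep=0$, and again $\ep$ is constant. It is nonzero because $x_3\ne y_3$.

The zeros of $f$ are $\tilde x$ and $w-\ep$. Since $w+\ep$ is a zero of $f_-$, one of them equals $y+\ep$. As $y$ is not rational, $\tilde x=y+\ep$. This contradicts step (2).

\item \emph{If there is no common zero, then {\rm (I)} holds.}

Let $Y$ be $Z$ minus the graph of $s^{-1}$. Its fibre over $w$ is $\{a,b\}$. The fibre of $Y^T$ over $w$ is $\{a',b'\}$, which is the fibre of $Y$ over $s^{-1}(w)$. So $Y$ is invariant under $(z,w)\mapsto(w,s^{-1}z)$, and hence under the diagonal action of $s$.

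The Zariski closure $\Gamma'$ of $\langle s\rangle$ in $\mathrm{Aut}(C)$ is a connected group of dimension one, and the components of $Y$ are closures of its orbits. Thus $a=\alpha(w)$ and $b=\beta(w)$, where $\alpha,\beta\in\Gamma'\setminus\{1,s\}$ and
\begin{equation}\label{eq:sym}
\{\alpha,\beta\}=\{s\alpha^{-1},s\beta^{-1}\}.
\end{equation}
If $\Gamma'$ is the group of translations of $\Gamma$, then (I) follows from \eqref{eq:Abel}. This is automatic in genus one.

Let $C=\PP^1$, let $\omega'$ be a nonzero $\Gamma'$-invariant differential, and put $h=\omega/\omega'$. Up to a scalar depending on $w$, the function $f$ is a $\Gamma'$-translate of a fixed function. So the residues of $f\omega'$ at $w$ and $y$ have a constant ratio. The same is true of $f\omega$, and therefore $h\circ s$ is a constant multiple of $h$. The divisor of $h$ is then supported on the fixed points of $s$.

If $s(z)=z+1$, then $h$ is constant and we are done. If $s(z)=qz$, then $\omega$ is a multiple of $z^kdz/z$, and $|k|\le1$ because $\omega$ has no zeros. If $k=0$ we are done. Otherwise we may assume that $k=1$. Regarding $\alpha,\beta$ as numbers, \eqref{eq:Abel} reads $\alpha+\beta=1+q$. By \eqref{eq:sym}, either $\alpha\beta=q$ or $\alpha^2=\beta^2=q$. The first gives $\{\alpha,\beta\}=\{1,q\}$ and the second gives $q=\pm1$. Both are excluded.\qedhere
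\end{enumerate}
\end{proof}

\section{Proof of Theorem A}\label{sec:proof}

\begin{proof}[Proof of Theorem A]
(a)$\Rightarrow$(c). Apply Theorem \ref{thm:chain} to every particle. The function $g$ is the same for all of them. Its degree in the first variable is one in case (II), and two or three in case (I). So all particles fall under the same case.

In case (II), the only pole of $g(\cdot,w)$ is $s(w)$, so all particles have the same $s$. In case (I), the poles are the points $w+\delta$, where $\delta$ runs over those of $\ep,\ep',\ep''$ that do not have order two. At most one of the three is omitted, and their sum is zero. So all particles have the same unordered triple, which we lift to $\ep_1,\ep_2,\ep_3\in\C$ with sum zero.

Fix $j$, with its automorphism $s$. For $w\in\Gamma$ not fixed by $s$, let $f(\cdot;w)$ be the function with the zeros prescribed by Theorem \ref{thm:chain} that is elementary from $s^{-1}(w)$ to $w$. In case (II) we also use this notation if $s^{-1}(w)\notin\Gamma$, for the function such that $f(\cdot;w)\,\omega$ has just two simple poles, with residues $-1$ at $s^{-1}(w)$ and $1$ at $w$. In both cases $g(\cdot,w)=f(\cdot;s(w))/f(\cdot;w)$. For almost all $m$ we know that
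\begin{equation}\label{eq:model}
w_j(m)\in\Gamma,\qquad w_j(m)=s(w_j(m-1)),\qquad f_{j,m}=f(\cdot;w_j(m)).
\end{equation}

We claim that \eqref{eq:model} holds for all $m$, with the data of Lemma \ref{lem:pair} for any pair $i,j$. In case (II) no $w_j(m)$ equals $\ast$, since Lemma \ref{lem:pair}(c) would give $\vf_{ji}(m,l)=0$ for almost all $l$. Now \eqref{eq:model} holds for $m\ll0$. Assume it for $m$, and put $w=w_j(m)$. Evaluating \eqref{eq:B} at almost all $l$ gives
\[f_{j,m+1}/f_{j,m}=1/g(w,\cdot)=g(\cdot,w).\]
So $f_{j,m+1}$ is the function with poles given by $w$ and $s(w)$ described above. In case (I), $s(w)$ lies in $\Gamma$ and is a pole, so $w_j(m+1)=s(w)$ by Lemma \ref{lem:pair}(b). In case (II), $f_{j,m+1}$ has a pole at $w$, so it is elementary from $w$ to $w_j(m+1)$, and its other pole can only be $s(w)$. This proves the claim.

Thus $\vf_{ij}(l,m)=f(w_i(l);w_j(m))$ for all $l$ and $m$. In case (I) write $\omega=du/\lambda$. In case (II) choose a coordinate in which $s(z)$ is $z+1$ or $qz$, and write $\omega=dz/Q(z)$. The divisors and residues of the functions $f(\cdot;w)$ then give the formulas in (c).

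(c)$\Rightarrow$(b). In both cases $\vf_{ij}(l,m)=f_{j,m}(w_i(l))$, where $f_{j,m}$ is elementary from $w_j(m-1)$ to $w_j(m)$ for $\omega=du/\lambda$ or $dz/Q$. The quotient $f_{j,m+1}(z)/f_{j,m}(z)$ is the value at $w=w_j(m)$ of
\begin{equation}\label{eq:gs}
\prod_{k=1}^3\frac{[z-w+\ep_k]}{[z-w-\ep_k]},\qquad\frac{z-w+1}{z-w-1},\qquad\text{or}\qquad\frac{qz-w}{z-qw}.
\end{equation}
Each of these is inverted when $z$ and $w$ are exchanged, which gives \eqref{eq:B}.

Now apply the residue theorem to $\omega\prod_{j\in J}f_{j,x_j}$. The residue at $w_i(x_i)$ is $t_i^J(x)$, and the residue at $w_i(x_i-1)$ is $-t_i^J(x-e_i)$. The poles of $\omega$ contribute zero in total, since the product takes equal values at two simple poles and is ramified at a double pole. This is \eqref{eq:cont}, and Theorem \ref{thm:P} gives (b). The implication (b)$\Rightarrow$(a) is trivial.

For the last assertion, each element of $\OO_i$ is a rational function on $C$ evaluated along a sequence of distinct points, so the system is tame. The functions $f_{j,m}$ have infinitely many different poles, so the ranks are infinite.
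\end{proof}

\begin{example}\label{ex:stag}
Let $\Gamma$ be an elliptic curve, $\ep\in\Gamma$ of infinite order and $\gamma\in\Gamma$ of order two. Let each sequence $w_j$ start at a very general point and move by steps which are alternately $\ep$ and $\ep+\gamma$. Let $f_{j,m}$ be elementary from $w_j(m-1)$ to $w_j(m)$, with zeros $w_j(m-2)+\gamma$ and $w_j(m+1)+\gamma$. This is possible by \eqref{eq:Abel}.

As a function of $u=z-w_j(m)$, the quotient $f_{j,m+1}/f_{j,m}$ has zeros $-\ep,-\ep+\gamma,2\ep$, has poles at their negatives, and equals $-1$ at $u=0$. So it is a function $g(u)$ independent of $j$ and $m$, and $g(u)g(-u)=1$. By the argument above, $\vf_{ij}(l,m)=f_{j,m}(w_i(l))$ satisfies statement (b) of Theorem A, and all ranks are infinite. But $w_i(l+1)=w_i(l)+\ep$ holds for exactly every second $l$. So this system is not tame, and it is not of the form (I) or (II).
\end{example}

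\section{Commuting integrals}\label{sec:int}

Let $u_i=w_i(x_i)$. In the gauge \eqref{eq:gauge} one finds
\begin{equation}\label{eq:curv}
X_iX_j\ket{x}=g(u_i,u_j)\,X_jX_i\ket{x}\qquad(i\ne j),
\end{equation}
with $g$ as in \eqref{eq:gs}. As in the proof of Theorem \ref{thm:P}, these ratios determine the $X_i$ up to conjugation. So in case (II), $H_+$ is conjugate to the operator with
\[A_i=\prod_{j\ne i}\frac1{u_i-u_j}\qquad\text{or}\qquad A_i=\prod_{j\ne i}\frac{u_j}{u_j-u_i}.\]
These are the dual Toda Hamiltonians. The second is Macdonald's operator at $t=0$.

We turn to case (I), and assume that $\ep_1,\ep_2$ are $\Z$-linearly independent modulo $\Lambda$. The construction below uses the shuffle product of Feigin and Odesskii \cite{FO}. Related operators for two species are obtained in \cite{HLNR}. Define $\Lambda$-periodic functions
\[\chi(u)=\frac{[u+\ep_1][u+\ep_2][u+\ep_3]}{[u]^3},\qquad K(u)=\frac{[u+\ep_1][u-\ep_1]}{[u]^2},\qquad\kappa=K/\chi.\]
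Then $K$ is even and $g(z,w)=\chi(z-w)/\chi(w-z)$.

Let $\nu\in\Z_{\ge0}^I$ have sum $r$, and choose a monotone lattice path from $x$ to $x+\nu$. Let $W$ be the product of the coefficients $A_i$ along the path. Let $v_1,\ldots,v_r$ be the positions of the links crossed, in order. Their differences are neither zeros nor poles of $\chi$: for links of different particles this is because $\vf$ is finite and nonzero, and for links of one particle it is our assumption. By \eqref{eq:curv},
\[W_0=W\Big/\prod_{a<b}\chi(v_b-v_a)\]
does not depend on the path. Define an operator $D_r$ by letting the coefficient of $\ket{x+\nu}$ in $D_r\ket{x}$ be $W_0\prod_{a<b}K(v_b-v_a)$. In particular $D_1=H_+$.

\begin{thm}\label{thm:int}
\begin{enumerate}[{\rm (a)}]
\item The operators $D_1,D_2,\ldots$ commute.
\item Let $n=|I|$. Then $D_1,\ldots,D_n$ are algebraically independent if $\Lambda$ has rank one. The same holds in rank two, for parameters outside a countable union of proper analytic subsets.
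\end{enumerate}
\end{thm}
\begin{proof}
(a) Fix $x$ and $\nu$, and let $S$ be the set of the $r+r'$ link positions crossed. The corresponding matrix element of $D_rD_{r'}$ is
\[W_0\sum_{S=S_1\sqcup S_2}\ \prod_{\{v,v'\}\subseteq S_1}K(v-v')\prod_{\{v,v'\}\subseteq S_2}K(v-v')\prod_{v\in S_1,\,v'\in S_2}\chi(v-v'),\]
summed over the splittings with $|S_1|=r$ in which, for each particle, the links in $S_2$ precede those in $S_1$. Any other splitting has a factor $\chi(-\ep_k)=0$, and its remaining factors are finite. So we may sum over all splittings. As a meromorphic function of the points of $S$, the sum equals
\[\prod_{\{v,v'\}\subseteq S}K(v-v')\cdot\sum_{|S_1|=r}\ \prod_{v\in S_1,\,v'\in S_2}\frac{[v-v'+\ep_2][v-v'+\ep_3]}{[v-v'][v-v'-\ep_1]}.\]
Ruijsenaars' identity \cite[Appendix A]{Ru} states that when $\ep_1+\ep_2+\ep_3=0$, the last sum is unchanged if $r$ is replaced by $|S|-r$. This proves (a).

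(b) A Gaussian factor in $[u]$ only rescales the $D_r$. So in rank one we may take $[u]=e^{u/2}-e^{-u/2}$. The $D_r$ are then difference operators with coefficients rational in the $e^{u_i}$, and the points of the lattice are Zariski dense in the corresponding torus.

Take the iterated limit $e^{u_1}\gg\cdots\gg e^{u_n}$. The $A_i$ tend to nonzero constants, and $\kappa$ tends to $1$ on links of different particles. The limit is therefore a homomorphism into a commutative polynomial ring $\C[X_1,\ldots,X_n]$. With $D_0=1$, it sends $\sum_rD_rT^r$ to $\prod_iE_{a(i)}(TX_i)$, where
\[E_a(T)=\sum_{k\geq 0} c_kT^k,\qquad c_0=1,\qquad c_{k+1}=c_k\prod_{d=1}^k\kappa(d\ep_a).\]
Since $\kappa(\ep_1)=0$, we have $E_1=1+T$. For $a\ne1$ put $q=e^{\ep_a}$ and $\tau=e^{-\ep_1}$. The product telescopes to
\[\frac{c_{k+1}}{c_k}=\frac{1-q}{1-\tau}\cdot\frac{1-\tau q^k}{1-q^{k+1}},\]
and the $q$-binomial theorem gives
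\[\log E_a(T)=\sum_{r\ge1}\frac{1-\tau^r}{r(1-q^r)}\Big(\frac{1-q}{1-\tau}\,T\Big)^r.\]
So the coefficient of $T^r$ in $\log\sum_rD_rT^r$ maps to $\sum_ie_{i,r}X_i^r$, with all $e_{i,r}\ne0$. The Jacobian of the first $n$ of these polynomials is a sum of distinct monomials with nonzero coefficients. Hence $D_1,\ldots,D_n$ are algebraically independent.

In rank two, the matrix elements are meromorphic in the $\ep_k$, the $z_i$ and the elliptic nome, once $[u]$ is replaced by the odd theta function. Linear independence of the monomials in $D_1,\ldots,D_n$ of a given degree follows from the nonvanishing of one minor. By the above, such a minor is nonzero when the nome is zero. The assertion follows.
\end{proof}

\begin{thebibliography}{HLNR}
\bibitem[BB]{BB} J.G.B. Byatt-Smith, H.W. Braden, \emph{Functional equations and Poincar\'e invariant mechanical systems}, SIAM J. Math. Anal. 34 (2003), 736--758.
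\bibitem[BP]{BP} V.M. Buchstaber, A.M. Perelomov, \emph{On the functional equation related to the quantum three-body problem}, Amer. Math. Soc. Transl. Ser. 2, 175 (1996), 15--34.
\bibitem[EV]{EV} P. Etingof, A. Varchenko, \emph{Solutions of the quantum dynamical Yang-Baxter equation and dynamical quantum groups}, Comm. Math. Phys. 196 (1998), 591--640.
\bibitem[FH]{FH} V. Futorny, J.T. Hartwig, \emph{On the consistency of twisted generalized Weyl algebras}, arXiv:1103.4374.
\bibitem[FO]{FO} B. Feigin, A. Odesskii, \emph{A family of elliptic algebras}, Internat. Math. Res. Notices (1997), 531--539.
\bibitem[GKLO]{GKLO} A. Gerasimov, S. Kharchev, D. Lebedev, S. Oblezin, \emph{On a class of representations of the Yangian and moduli space of monopoles}, Comm. Math. Phys. 260 (2005), 511--525.
\bibitem[GR]{GR} D. Gaiotto, M. Rap\v c\'ak, \emph{Miura operators, degenerate fields and the M2-M5 intersection}, J. High Energy Phys. (2022).
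\bibitem[HLNR]{HLNR} M. Halln\"as, E. Langmann, M. Noumi, H. Rosengren, \emph{Higher order deformed elliptic Ruijsenaars operators}, Comm. Math. Phys. 392 (2022), 659--689.
\bibitem[HR]{HR} J.T. Hartwig, D. Rosso, \emph{Classification of twisted generalized Weyl algebras over polynomial rings}, arXiv:1903.12105.
\bibitem[MT]{MT} V. Mazorchuk, L. Turowska, \emph{Simple weight modules over twisted generalized Weyl algebras}, Comm. Algebra 27 (1999), 2613--2625.
\bibitem[RS]{RS} S.N.M. Ruijsenaars, H. Schneider, \emph{A new class of integrable systems and its relation to solitons}, Ann. Physics 170 (1986), 370--405.
\bibitem[Ru]{Ru} S.N.M. Ruijsenaars, \emph{Complete integrability of relativistic Calogero-Moser systems and elliptic function identities}, Comm. Math. Phys. 110 (1987), 191--213.
\bibitem[SV]{SV} A.N. Sergeev, A.P. Veselov, \emph{Deformed Macdonald-Ruijsenaars operators and super Macdonald polynomials}, Comm. Math. Phys. 288 (2009), 653--675.
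\bibitem[Ze]{Ze} Y. Zenkevich, \emph{$\mathfrak{gl}_N$ Higgsed networks}, J. High Energy Phys. (2021).
\end{thebibliography}
\end{document}
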